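\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\numberwithin{equation}{section}

\newcommand{\co}{\operatorname{co}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{A short proof of sharp stability for the planar Brunn-Minkowski inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the theorem of van Hintum, Spink and Tiba that planar sets $A,B$ with small Brunn-Minkowski deficit $\delta$ and normalized volume ratio in $[\tau,1-\tau]$ fill all but a fraction $O(\tau^{-1/2}\delta^{1/2})$ of two homothetic convex sets. We bound the mixed area of $\co(A)$ and $\co(B)$, first for nearly extremal hulls by a covering argument, and then in general by sliding $A$ and $B$ to symmetric position. No earlier stability theorem for non-convex sets is used.
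\end{abstract}

\maketitle

\section{Introduction}

Let $A,B\subset\R^2$ be measurable sets of positive finite area, and write $|\cdot|$ for outer Lebesgue measure and $\co$ for convex hull. The Brunn-Minkowski inequality is the bound
$$|A+B|^{\frac12}\ge |A|^{\frac12}+|B|^{\frac12}.$$
Its stability is measured in terms of
\begin{itemize}
\item the \emph{deficit} $\delta=\frac{|A+B|^{1/2}}{|A|^{1/2}+|B|^{1/2}}-1$, and
\item the \emph{normalized volume ratio} $t=\frac{|A|^{1/2}}{|A|^{1/2}+|B|^{1/2}}$.
\end{itemize}
Throughout, $\tau\in(0,\frac12]$. The purpose of this paper is to give a simple proof of the main theorem of van Hintum, Spink and Tiba \cite{HST}, in which both exponents are best possible.

\begin{thm}\label{sharp}
For every $\tau$ there is $d(\tau)>0$ such that, if $t\in[\tau,1-\tau]$ and $\delta\le d(\tau)$, then some homothetic convex sets $K_A\supset A$ and $K_B\supset B$ satisfy
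$$\frac{|K_A\setminus A|}{|A|}+\frac{|K_B\setminus B|}{|B|}\le 18\,\tau^{-\frac12}\delta^{\frac12}.$$
\end{thm}

We follow a single quantity through the proof. With $V$ denoting mixed area, it is
$$\Delta=\frac{V(\co(A),\co(B))}{|A|^{\frac12}|B|^{\frac12}}-1.$$
It controls both how far $A,B$ are from their hulls and how far the hulls are from being homothetic. Theorem \ref{sharp} follows in a few lines from part (a) of the next result. Part (b) is the other theorem of \cite{HST}, which we recover as well.

\begin{thm}\label{main}
For every $\tau$ and $\epsilon>0$ there is $d_\tau(\epsilon)>0$ such that, if $t\in[\tau,1-\tau]$ and $\delta\le d_\tau(\epsilon)$, then
\begin{enumerate}
\item[(a)] $t(1-t)\Delta\le3\delta$, and
\item[(b)] $|\co(A+B)\setminus(A+B)|\le(1+\epsilon)\left(|\co(A)\setminus A|+|\co(B)\setminus B|\right)$.
\end{enumerate}
\end{thm}

\subsection{Background}
Sharp stability in the sense of symmetric difference was proved for two convex sets by Figalli, Maggi and Pratelli \cite{FMP}, and for one convex set by Barchiesi and Julin \cite{BJ}. For arbitrary sets, Christ \cite{Christ2,Christn} proved qualitative stability, and Figalli and Jerison \cite{FJ} gave the first rate. The proof of Theorem \ref{sharp} in \cite{HST} starts from \cite{FJ}, continues with a long analysis of good and bad boundary arcs, and ends by applying \cite{FMP}. Figalli, van Hintum and Tiba \cite{FHT} extended the theorem to all dimensions by a much longer argument, which starts from \cite{Christn}. Their transport proof \cite{FHT2} relies on the linear stability theorem of \cite{FHT} and does not give the sharp power of $\tau$.

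The present proof is planar, and uses none of these results. Its inputs are Bonnesen's inequality, John's theorem and textbook facts about convex sets.

Several ideas are borrowed. The following three come from \cite{HST}: transferring holes of $A+B$ to holes of $A$ and $B$ by subtracting vertices; the bound \eqref{lens} below; and the insight that a hole lies very near the boundary if the corresponding points of the two hulls are in different directions. Averaging over directions appears in a different form in \cite{FHT}. The sliding in Section \ref{sliding} is a form of continuous Steiner symmetrization \cite{BLL,Brock}, and Christ \cite{ChristRS} used such a flow to reduce stability of the Riesz-Sobolev inequality to a perturbative statement. What we add is the argument of Section \ref{local}, which replaces the arc analysis of \cite{HST}, and the use of $\Delta$ along the flow, which replaces \cite{FJ}.

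\subsection{Outline of paper}
In Section \ref{setup} we relate $\Delta$ to the area of the holes of $A+B$, and record a covering lemma.

In Section \ref{local} we prove the inequality in Theorem \ref{main}(b) when $\Delta$, rather than $\delta$, is small. Shallow holes are covered by rectangles on the edges of $\co(A+B)$. Deep holes are covered by parallel half-strips, whose direction we average. It follows that $\Delta$ is either $O(\delta/\tau)$ or bounded away from zero.

In Section \ref{sliding} we deform $A,B$ continuously, without increasing $\delta$, to a pair for which the inequality in (b) always holds with $\epsilon=0$. Since $\Delta$ cannot jump during the deformation, Theorem \ref{main} follows in Section \ref{together}. In Section \ref{implication} we deduce Theorem \ref{sharp}.

\section{Setup}\label{setup}

We write $U$ for the closed unit disc, $\|\cdot\|$ for the Euclidean norm, and $\per$ for perimeter.

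\begin{defn}
For bounded $A,B$, let $P,Q$ be their closed convex hulls, and put
$$S=P+Q,\qquad H=S\setminus(A+B),\qquad \gamma=|P\setminus A|+|Q\setminus B|.$$
The points of $H$ are called \textbf{holes}.
\end{defn}

The numbers $t,\delta,\Delta$ and the ratio of $|H|$ to $\gamma$ do not change if we translate $A$ and $B$ separately, or apply one invertible linear map to both.

\subsection{Mixed area reformulation}
The mixed area of convex bodies is defined by $|P+Q|=|P|+2V(P,Q)+|Q|$. It is symmetric, homogeneous of degree one in each argument, and continuous in the Hausdorff metric; see \cite{Sch} for this and the other standard facts we use. We need Bonnesen's inequality in its classical relative form (see \cite{SY} or \cite[Section 4]{BLYZ}): if $X,Y$ are planar convex bodies and $\rho$ is the largest number such that $Y$ contains a translate of $\rho X$, then
\begin{equation}\label{bonnesen}
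|Y|+\rho^2|X|\le2\rho V(X,Y).
\end{equation}
(For the usual proof, put $Y(s)=\{y:y+sX\subset Y\}$, and insert $V(X,Y(s))\le V(X,Y)-s|X|$ into the formula $|Y|=2\int_0^\rho V(X,Y(s))\,ds$.)

\begin{lem}\label{close}
Let $P^*=|A|^{-1/2}P$ and $Q^*=|B|^{-1/2}Q$. Then $1\le|P^*|,|Q^*|\le(1+\Delta)^2$ and $\Delta\ge0$. If $\sigma:=\sqrt{2\Delta}<1$, then each of $P^*,Q^*$ contains a translate of $1-\sigma$ times the other.
\end{lem}
\begin{proof}
Clearly $|P^*|,|Q^*|\ge1$, and \eqref{bonnesen} reads $|Q^*|+\rho^2|P^*|\le2\rho(1+\Delta)$. The AM-GM inequality gives $|P^*|^{1/2}|Q^*|^{1/2}\le1+\Delta$, and hence the first two claims. Bounding both areas below by $1$ gives instead $(1-\rho)^2\le2\rho\Delta$, so $\rho\ge1-\sigma$. The same holds with $P^*,Q^*$ exchanged.
\end{proof}

\begin{obs}
Let $A,B$ be compact and scaled so that $|A|=t^2$ and $|B|=(1-t)^2$. Then $|A+B|=(1+\delta)^2$ and $|S|=1+\gamma+2t(1-t)\Delta$, so
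\begin{equation}\label{identity}
2t(1-t)\Delta=2\delta+\delta^2+|H|-\gamma.
\end{equation}
By Lemma \ref{close} we also have $\gamma\le2\Delta+\Delta^2$, which is at most $3\Delta$ if $\Delta\le1$.
\end{obs}

\subsection{Covering holes with half-strips}
Until Section \ref{together}, $A$ and $B$ are compact and $P,Q$ are polygons, so the vertices of $P$ and $Q$ belong to $A$ and $B$ respectively. The boundary of $S$ is obtained by arranging the edges of $P$ and $Q$ in the order of their outer normals. Thus it is the union of segments
$$e+b_e\quad(e\text{ an edge of }P),\qquad a_f+f\quad(f\text{ an edge of }Q),$$
with the same outer normals as $e$ and $f$, where $b_e\in B$ and $a_f\in A$ are vertices.

Given a unit vector $v$, the \textbf{exit point} of $z\in\operatorname{int}S$ is the point where the ray $z+\R_{+}v$ meets $\partial S$.

\begin{lem}\label{strips}
Fix $v$, and let $X,Y\subset\R^2$ and $Z\subset H\cap\operatorname{int}S$ be measurable. Suppose that for $z\in Z$ we have $z-b_e\in X$ whenever the exit point lies on $e+b_e$, and $z-a_f\in Y$ whenever it lies on $a_f+f$. Then $|Z|\le|X\setminus A|+|Y\setminus B|$.
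\end{lem}
\begin{proof}
If the exit point of $z$ lies on $e+b_e$, then the outer normal of $e$ makes an acute angle with $v$, and $z-b_e$ lies in the half-strip $e-\R_+v$. Moreover $z-b_e\notin A$, since $z$ is a hole and $b_e\in B$. The half-strips belonging to such edges have disjoint interiors. So these points $z$ have total area at most $|X\setminus A|$. In the same way, the remaining points have area at most $|Y\setminus B|$.
\end{proof}

\section{Bounding the holes when $\Delta$ is small}\label{local}

\begin{prop}\label{localprop}
For every $\tau$ and $\epsilon>0$ there is $\Delta_0\in(0,1)$ such that, if $t\in[\tau,1-\tau]$ and $\Delta\le\Delta_0$, then $|H|\le(1+\epsilon)\gamma$.
\end{prop}

\subsection{Preliminary affine transformation}
Put $r=\tau/8$ and $\eta=2\sigma=2\sqrt{2\Delta}$, and assume that $\sigma\le\frac14$.

\begin{lem}
We may assume that
\begin{equation}\label{position}
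rU\subset P,Q,S\subset U,\qquad tS\subset P+\eta U,\qquad(1-t)S\subset Q+\eta U,\qquad\gamma\le\eta^2.
\end{equation}
\end{lem}
\begin{proof}
Let $P'=P/t$ and $Q'=Q/(1-t)$. These are dilates of $P^*,Q^*$ by a common factor. By John's theorem we may assume that $\frac14U\subset P'\subset\frac12U$. By Lemma \ref{close} we may translate $B$ so that $(1-\sigma)P'\subset Q'$, and choose $w$ with $(1-\sigma)Q'+w\subset P'$. Then $(1-\sigma)^2P'+w\subset P'$, and comparing support functions gives $w\in(2\sigma-\sigma^2)P'\subset\sigma U$. Hence $(1-\sigma)Q'\subset P'+\sigma U$. It follows that
$$\tfrac18U\subset Q'\subset U,\qquad Q'\subset P'+2\sigma U,\qquad P'\subset Q'+\sigma U.$$
As $S=tP'+(1-t)Q'$, this gives the inclusions in \eqref{position}. Finally, Lemma \ref{close} gives
\[\gamma\le\left(1-(1+\Delta)^{-2}\right)(|P|+|Q|)\le2\Delta|S|\le\pi\sigma^2\le\eta^2.\qedhere\]
\end{proof}

We assume \eqref{position} for the rest of the section.

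\begin{defn}
For a convex body $X$ and $s>0$, let $X_s=\{x:x+sU\subset X\}$. Put
$$g(s)=|P_s\setminus A|+|Q_s\setminus B|.$$
\end{defn}
The function $g$ is non-increasing, with values in $[0,\gamma]$. We bound separately the shallow holes $H\setminus S_s$ and the deep holes $H\cap S_s$.

\subsection{Shallow holes}

\begin{lem}\label{shallow}
For $0<s<r$ we have $|H\setminus S_s|\le\gamma-g(s)+2\pi s^2/r$.
\end{lem}
\begin{proof}
On the inner side of each edge $e$ of $P$ and $f$ of $Q$, erect a rectangle $R_e$ or $R_f$ of height $s$. By considering nearest boundary points, we see that the $R_e$ cover $P\setminus P_s$, the $R_f$ cover $Q\setminus Q_s$, and the translates $R_e+b_e$ and $a_f+R_f$ cover $S\setminus S_s$. Since $b_e\in B$ and $a_f\in A$,
$$|H\setminus S_s|\le\sum_e|R_e\setminus A|+\sum_f|R_f\setminus B|.$$
We have $P\supset P_s+sU$ and $P_s\supset(1-s/r)P$. By Steiner's formula, $|P\setminus P_s|\ge s\per(P_s)\ge s(1-s/r)\per(P)$. Therefore
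\begin{align*}
\sum_e|R_e\setminus A|&\le s\per(P)-|A\setminus P_s|\\
&=s\per(P)-|P\setminus P_s|+|P\setminus A|-|P_s\setminus A|\\
&\le\frac{s^2}{r}\per(P)+|P\setminus A|-|P_s\setminus A|.
\end{align*}
Add the corresponding bound for $Q$, and use $\per(P)+\per(Q)=\per(S)\le2\pi$.
\end{proof}

\subsection{Deep holes}

\begin{lem}\label{deep}
Let $\xi,\epsilon\in(0,1)$, and let $\eta$ be sufficiently small in terms of $r,\xi,\epsilon$. Then for all $s>0$ with $s\ge\xi\sqrt\gamma$ we have $|H\cap S_s|\le(1+\epsilon)g(rs/2)$.
\end{lem}

For the proof, we first show that a deep hole has essentially only one representation as a point of $P$ plus a point of $Q$.

\begin{lem}\label{unique}
Let $s>0$ and $z\in H\cap S_s$. Then $rs\le\sqrt\gamma$, and for every $\mu\ge\sqrt\gamma$ the set
$$L^\mu=(P+\mu U)\cap(z-Q+\mu U)$$
has diameter at most $4\gamma\mu/(rs)^2$.
\end{lem}
\begin{proof}
Let $L=P\cap(z-Q)$. No point lies in both $A$ and $z-B$, so
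\begin{equation}\label{lens}
|L|\le|P\setminus A|+|Q\setminus B|=\gamma.
\end{equation}
From $z+sS\subset z+sU\subset S$ we get $z\in(1-s)S$. Write $z=x_0+y_0$ with $x_0\in(1-s)P$ and $y_0\in(1-s)Q$. As $rU\subset P,Q$, the disc $x_0+rsU$ lies in $L$. Hence $rs\le\sqrt\gamma$.

Let $x\in L^\mu$, put $\kappa=rs/(rs+\mu)$, and let $x'=(1-\kappa)x_0+\kappa x$. Since $\kappa\mu=(1-\kappa)rs$, we have
$$x'\in(1-\kappa)(x_0+rsU)+\kappa P\subset P,$$
and likewise $x'\in z-Q$. So the convex set $L$ contains a triangle with apex $x'$ and height $\kappa\|x-x_0\|$, whose base is a diameter of $x_0+rsU$. By \eqref{lens}, $rs\kappa\|x-x_0\|\le\gamma$. As $rs\le\mu$, this gives $\|x-x_0\|\le2\gamma\mu/(rs)^2$.
\end{proof}

For a unit vector $v$, let $\Gamma(v,\theta)$ be the closed cone of vectors making an angle of at most $\theta$ with $v$.

\begin{obs}\label{cone}
Let $X$ be convex with $rU\subset X\subset U$. If $p\in X\cap\Gamma(v,r/2)$ and $0<\lambda\le\|p\|$, then $p-\lambda v\in X_{r\lambda/2}$.

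Indeed, $w=p-\|p\|v$ has norm at most $r/2$, so $w+\frac r2U\subset X$. The point $p-\lambda v$ is a convex combination of $p$ and $w$ in which $w$ has weight $\lambda/\|p\|\ge\lambda$.
\end{obs}

\begin{proof}[Proof of Lemma \ref{deep}]
Put $\alpha=r/4$ and $\mu=2\eta/r^2$, so that $\mu\ge\eta\ge\sqrt\gamma$. Fix a unit vector $v$, and let $z\in H\cap S_s\cap\Gamma(v,\alpha)$ have exit point $p=z+\lambda v$. Then $p\in\Gamma(v,\alpha)$ and $s\le\lambda\le\|p\|$. Observation \ref{cone} gives $z\in S_{r\lambda/2}$. So the first part of Lemma \ref{unique} gives $\lambda\le2\sqrt\gamma/r^2\le\mu$.

Suppose that $p=a+b_e$ with $a\in e$, and let $x=z-b_e=a-\lambda v$. The point $a=z-b_e+\lambda v$ lies in $L^\mu$. By \eqref{position}, so does $tz=z-(1-t)z$. The second part of Lemma \ref{unique} now gives
$$\|a-tz\|\le\frac{4\mu}{(r\xi)^2},\qquad\text{while}\qquad\|a-x\|=\lambda\le\mu\quad\text{and}\quad\|a\|\ge r.$$
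Hence, if $\eta$ is sufficiently small in terms of $r,\xi,\epsilon$, then $\lambda\le\|a\|$, and both $a$ and $x$ make an angle of at most $\epsilon\alpha$ with $z$. In particular $a$ and $x$ lie in the cone
$$\Gamma'_v:=\Gamma(v,(1+\epsilon)\alpha)\subset\Gamma(v,r/2).$$
Observation \ref{cone}, applied to $a\in P$, gives $x\in P_{r\lambda/2}$. Thus $z-b_e\in P_{rs/2}\cap\Gamma'_v$. By symmetry, if $p$ lies on $a_f+f$ then $z-a_f\in Q_{rs/2}\cap\Gamma'_v$.

Lemma \ref{strips} therefore yields
$$|H\cap S_s\cap\Gamma(v,\alpha)|\le|(P_{rs/2}\setminus A)\cap\Gamma'_v|+|(Q_{rs/2}\setminus B)\cap\Gamma'_v|.$$
Integrate over $v$ in the unit circle. A non-zero point lies in $\Gamma(v,\theta)$ for an arc of directions $v$ of length $2\theta$, so we obtain $2\alpha|H\cap S_s|\le2(1+\epsilon)\alpha\,g(rs/2)$.
\end{proof}

\subsection{Choosing the depth}

\begin{proof}[Proof of Proposition \ref{localprop}]
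It suffices to prove $|H|\le(1+9\epsilon)\gamma$ for $\epsilon\in(0,1)$. If $\gamma=0$, then $H\subset\partial S$ by Lemma \ref{unique}, so assume $\gamma>0$. Put
$$m=\lceil1/\epsilon\rceil,\qquad s_k=(r/2)^k\sqrt{r\epsilon\gamma}\quad(0\le k\le m),\qquad\xi=(r/2)^m\sqrt{r\epsilon}.$$
Take $\Delta_0$, and hence $\eta$, so small that $s_0<r$ and Lemma \ref{deep} applies. This condition depends only on $\tau$ and $\epsilon$. Since $g$ takes values in $[0,\gamma]$, some $k<m$ has $g(s_{k+1})-g(s_k)\le\gamma/m\le\epsilon\gamma$. Adding Lemmas \ref{shallow} and \ref{deep} with $s=s_k$ gives
\[|H|\le\gamma-g(s_k)+2\pi\epsilon\gamma+(1+\epsilon)g(s_{k+1})\le(1+9\epsilon)\gamma.\qedhere\]
\end{proof}

\section{Sliding $A$ and $B$ to staircases}\label{sliding}

\begin{defn}
A set is \textbf{rectilinear} if it is a finite union of closed axis-parallel rectangles of positive area. It is a \textbf{staircase} if these rectangles can all be taken to be centred at the origin.
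\end{defn}

\begin{prop}\label{path}
Every pair $(A,B)$ of rectilinear sets is joined to a pair of staircases by a path of rectilinear pairs, continuous in the Hausdorff metric, along which the two areas are constant and the area of the sum never exceeds $|A+B|$.
\end{prop}
\begin{proof}
Cut each set into columns by vertical lines, so that within each closed column it is made of pairwise disjoint rectangles spanning the column. Move all the rectangles of $A$ and $B$ vertically, multiplying the second coordinates of their centres by a common factor $\lambda$, which decreases from $1$. As soon as two rectangles in the same column of the same set touch, merge them and start again from $\lambda=1$. After finitely many merges no column holds two rectangles, and we let $\lambda$ run to $0$. The motion is continuous and preserves both areas.

Between merges, the sum of the two sets is a union of rectangles whose centres move by the same rule. So each of its vertical sections has the form
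$$E_\lambda=\bigcup_i[\lambda c_i-l_i,\lambda c_i+l_i].$$
If the component $[c-l,c+l]$ of $E_1$ contains the $i$th interval, then $|c_i-c|\le l-l_i$. Hence $|\lambda c_i-\lambda c|\le l-l_i$, and the $i$th interval of $E_\lambda$ lies in $[\lambda c-l,\lambda c+l]$. Thus $E_\lambda$ is covered by translates of the components of $E_1$, one for each, and its length is at most that of $E_1$. By Fubini's theorem, the area of the sum never exceeds its initial value.

At the end of this motion, the horizontal section of each set at height $y$ depends only on $|y|$, and shrinks as $|y|$ grows. Now carry out the same motion horizontally. In each row it replaces the section by a centred interval of the same length, so it ends at two staircases.
\end{proof}

\begin{lem}\label{stairs}
If $A$ and $B$ are staircases, then $|H|\le\gamma$.
\end{lem}
\begin{proof}
Take $v=(0,1)$, and let $W$ be the open upper half-plane. Let $z\in H\cap W\cap\operatorname{int}S$ have exit point $a+b$, with $a\in e$ and $b=b_e$. In coordinates, $z=(a_1,0)+(b_1,z_2)$ and $0<z_2<a_2+b_2$.

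The set $A$ meets the horizontal axis in the whole projection of $P$, so $(a_1,0)\in A$. As $z$ is a hole, $(b_1,z_2)\notin B$. Since $B$ is a staircase containing $b$, this forces $z_2>b_2$. So $z-b=(a_1,z_2-b_2)$ lies strictly between $(a_1,0)$ and $a$, and hence in $P\cap W$. Likewise $z-a_f\in Q\cap W$ if the exit point lies on $a_f+f$.

Lemma \ref{strips} gives $|H\cap W|\le|(P\setminus A)\cap W|+|(Q\setminus B)\cap W|$. All these sets are symmetric about the horizontal axis, so doubling completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{together}

\begin{proof}[Proof for rectilinear sets]
We may assume that $\epsilon\le\tau/6$, $|A|=t^2$ and $|B|=(1-t)^2$. Note that $t(1-t)\ge\tau/2$. Take $\Delta_0$ from Proposition \ref{localprop}, and suppose that $\delta<\tau\Delta_0/6$. Then
$$\Delta_1:=\frac{3\delta}{t(1-t)}<\Delta_0.$$
Follow the path of Proposition \ref{path}. Along it, $t$ is constant, $\Delta$ varies continuously, and the deficit is at most its initial value $\delta$. By \eqref{identity}, every pair on the path satisfies
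$$2t(1-t)\Delta\le3\delta+|H|-\gamma.$$
At the end of the path $|H|\le\gamma$ by Lemma \ref{stairs}, so there $\Delta\le\Delta_1$. At any point of the path where $\Delta\le\Delta_0$, Proposition \ref{localprop} gives
$$|H|-\gamma\le\epsilon\gamma\le3\epsilon\Delta\le t(1-t)\Delta,$$
so again $\Delta\le\Delta_1$. Thus $\Delta$ takes no value in $(\Delta_1,\Delta_0]$ and ends in $[0,\Delta_1]$. By continuity it starts in $[0,\Delta_1]$, which is (a). In particular Proposition \ref{localprop} applies to the initial pair, which gives (b).
\end{proof}

\begin{proof}[Proof for measurable sets]
The set $A$ is bounded, since otherwise $A+B$ would contain infinitely many disjoint translates of a compact subset of $B$ of positive area. Similarly $B$ is bounded.

Choose compact sets $A_k'\subset A$ with $|A\setminus A'_k|\le1/k$ and $A\subset A_k'+k^{-1}U$. Choose $B'_k$ in the same way, and let $C_k=A_k'+B_k'$, a compact subset of $A+B$. Let $A_k,B_k$ be the unions of the closed squares of a grid that meet $A_k',B_k'$ respectively. By compactness, a sufficiently fine grid ensures that
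$$|A_k|\to|A|,\quad|B_k|\to|B|,\quad\co(A_k)\to P,\quad\co(B_k)\to Q,\quad|A_k+B_k|\le|C_k|+1/k.$$
So the parameters of $(A_k,B_k)$ satisfy $t_k\to t$, $\Delta_k\to\Delta$, $\gamma_k\to\gamma$ and $\limsup\delta_k\le\delta$. The holes $H_k$ of this pair satisfy
$$|\co(A+B)\setminus(A+B)|\le|S|-|C_k|\le|H_k|+o(1).$$
If $\delta$ is less than the threshold found above for $\tau/2$ and $\epsilon$, then the rectilinear case applies to $(A_k,B_k)$ for large $k$. Letting $k\to\infty$ gives (a) and (b).
\end{proof}

\section{Proof that Theorem \ref{main} implies Theorem \ref{sharp}}\label{implication}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $d(\tau)=\min\{d_\tau(1),\tau/1200\}$. By Theorem \ref{main}(a),
$$\sigma=\sqrt{2\Delta}\le\sqrt{12\delta/\tau}\le\tfrac1{10}.$$
By Lemma \ref{close}, the convex set $K=(1-\sigma)^{-1}Q^*$ contains translates of both $P^*$ and $Q^*$, and
$$|K|\le\left(\frac{1+\sigma^2/2}{1-\sigma}\right)^2\le1+\frac52\sigma.$$
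Let $K_A\supset A$ and $K_B\supset B$ be translates of $|A|^{1/2}K$ and $|B|^{1/2}K$. These are homothetic, and
\[\frac{|K_A\setminus A|}{|A|}+\frac{|K_B\setminus B|}{|B|}=2(|K|-1)\le5\sigma\le18\,\tau^{-\frac12}\delta^{\frac12}.\qedhere\]
\end{proof}

\end{document}
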